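\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\numberwithin{equation}{section}

\title{Dynamical simplices without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sets of probability measures on a Cantor space which are the set of all invariant measures of some homeomorphism. This extends the criterion of Ibarluc\'ia and Melleray, as simplified by Melleray, from minimal homeomorphisms to arbitrary ones, periodic points included. Using the comparison theorem of Glasner and Liu, we deduce that every action of a finitely generated amenable group on a Cantor space has the same invariant measures as a single homeomorphism; no other countable group has this property. We also prove that the family of sets we characterize is complete analytic, so that, unlike in the minimal case, no Borel criterion can exist.
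\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a Cantor space and $P(X)$ the compact space of Borel probability measures on $X$. Write $M(\varphi)$ and $M(G)$ for the sets of elements of $P(X)$ invariant under a homeomorphism $\varphi$ and under a group $G$, respectively. This paper determines which subsets of $P(X)$ are of the form $M(\varphi)$. When $\varphi$ is required to be minimal these sets are called \emph{dynamical simplices}. Following work of Akin \cite{Akin} and Dahl \cite{Dahl} on the finite-dimensional case, they were described by Ibarluc\'ia and Melleray \cite{IM}, and Melleray then removed a superfluous condition from that description.

\begin{theorem*}[Melleray \cite{M}]
A set $K\subseteq P(X)$ is a dynamical simplex exactly when it is compact and convex, consists of atomless measures of full support, and satisfies the \emph{Glasner--Weiss condition}: if $A,B$ are clopen and $\mu(A)<\mu(B)$ for every $\mu\in K$, then some clopen $C\subseteq B$ has $\mu(C)=\mu(A)$ for every $\mu\in K$.
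\end{theorem*}

One cannot simply delete the words ``of full support''. For instance, if $\mu$ is the invariant measure of an odometer on a proper clopen subset of $X$, then $\{\mu\}$ satisfies the remaining conditions, yet any homeomorphism preserving $\mu$ has a second invariant measure on the complement of that subset.

Our criterion uses two notions. Let $G\le\Homeo(X)$. For clopen $A,B$, write $A\preceq_G B$ if $A$ has a finite clopen partition whose pieces can be moved by elements of $G$ to disjoint subsets of $B$. Say that $G$ has \emph{compact crossings} if for every clopen $U$ there is a clopen $D_U$ such that
\[GU\cap G(X\setminus U)=GD_U\ .\]
Thus the orbits which meet both $U$ and its complement are exactly those which meet $D_U$. This holds whenever $G$ is finitely generated or acts minimally.

\begin{theorem*}
A set $K\subseteq P(X)$ is equal to $M(\varphi)$ for some $\varphi\in\Homeo(X)$ if and only if $K$ is compact and convex and there is a group $G\le \Homeo(X)$, preserving every element of $K$, such that:
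\begin{enumerate}
\item[(C1)] If $A,B$ are clopen and $\mu(A)<\mu(B)$ for every $\mu\in K$, then $A\preceq_G B$.
\item[(C2)] $G$ has compact crossings.
\item[(C3)] The uniform measure on each finite $G$-orbit belongs to $K$.
\end{enumerate}
\end{theorem*}

Nothing is assumed here about supports or atoms. If the elements of $K$ are atomless and their supports have a point in common, then (C2) and (C3) follow from (C1), and one may take for $G$ the group of all homeomorphisms preserving every element of $K$. Melleray's theorem is a special case of this (see Corollary \ref{c:essmin} and the discussion after it).

Glasner and Liu \cite{GL} recently proved that (C1) holds, with $K=M(G)$, for all Cantor actions of countably infinite amenable groups. They deduced that a \emph{minimal} action of such a group has the same invariant measures as a minimal homeomorphism. Our criterion shows precisely what remains true without minimality.

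\begin{theorem*}
For a countably infinite group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is finitely generated and amenable.
\item Every action of $\Gamma$ on a Cantor space has the same invariant measures as some homeomorphism of that space.
\item The shift action of $\Gamma$ on $\{0,1\}^\Gamma$ has the same invariant measures as some homeomorphism of $\{0,1\}^\Gamma$.
\end{enumerate}
\end{theorem*}

For example, there is a single homeomorphism of $\{0,1\}^{\Z^2}$ whose invariant measures are exactly the shift-invariant ones. The preprint \cite{GL} is used only for the implication from (1) to (2); for groups of subexponential growth it can be replaced by a theorem of Downarowicz and Zhang \cite{DZ}.

Melleray's criterion mentions only the measures of clopen sets, and it shows that dynamical simplices form a Borel subset of the space of compact subsets of $P(X)$. Ours asks for the existence of some homeomorphisms. One would prefer a criterion of the first kind, but there is none.

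\begin{theorem*}
The family $\{M(\varphi)\colon\varphi\in\Homeo(X)\}$ is complete analytic. This remains true if one considers only triangles of atomless measures which satisfy the Glasner--Weiss condition and contain a measure of full support.
\end{theorem*}

Let us indicate how the arguments relate to earlier work. The two tower lemmas of Section \ref{s:towers} are variations on the dividing partitions of \cite{M}. The homeomorphism is built by splicing cycles, as in the classical construction of Euler circuits. Connectedness of finite graphs plays a similar role in \cite{Mgen}, for dynamical simplices, and in the study of Vershik maps \cite{BKY}. That nonminimal systems meet additional obstructions was shown by Medynets \cite{Med}, who found a Bratteli diagram with no continuous Vershik map. For aperiodic homeomorphisms with finitely many minimal sets, Elliott, Li and Niu \cite{ELN} determine the range of a $K$-theoretic invariant, and their condition (Q) is close in spirit to (C2). The main new steps here are Propositions \ref{p:positive} and \ref{p:potential}. Neither uses tall towers, which do not exist near finite orbits.

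We start by constructing towers on which a given function has nonnegative sums. In Section \ref{s:splicing} we turn these towers into a homeomorphism, and in Section \ref{s:criterion} we prove the characterization. The last two sections treat amenable groups and the complexity of the problem.

\section{Towers and invariant measures}\label{s:towers}
In this section and the next, $G$ is a subgroup of $\Homeo(X)$, \emph{orbit} means $G$-orbit, and \emph{partition} means finite clopen partition. We write $\mu(f)$ for $\int f\,d\mu$, and $\sum_C f$ for the sum of $f$ over a finite set $C$. A map defined on a clopen set is \emph{piecewise in $G$} if it agrees with an element of $G$ near each point. The homeomorphisms of $X$ with this property form the topological full group $[[G]]$. We say that $G$ has \emph{comparison} if (C1) holds for $K=M(G)$. Note that (C1) forces $K\neq\emptyset$, since $X\preceq_G\emptyset$ is false.

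We give $\Homeo(X)$ its Polish group topology, in which a basic open set prescribes the images of finitely many clopen sets. Passing to a countable dense subgroup of $G$ changes neither $M(G)$, nor $\preceq_G$, nor the finite orbits, nor the sets $GU$ for $U$ clopen. So in our proofs we may and do assume that $G$ is countable.

We will use the following consequence of the Hahn--Banach theorem: if $K\subseteq P(X)$ is compact and convex and $\nu\in P(X)\setminus K$, there is $f\in C(X,\Z)$ with
\begin{equation}\label{e:separation}
\nu(f)<0\quad\text{and}\quad \mu(f)>1\ \text{ for all }\mu\in K\ .
\end{equation}
(Approximate a separating function by a rational-valued locally constant one, and multiply by a suitable integer.)

\begin{defn}
A \emph{tower relation} is an equivalence relation $R$ on $X$ whose classes are the fibers of a map $\pi\colon X\to X$ which is piecewise in $G$ and satisfies $\pi\circ\pi=\pi$. The clopen set $Y=\pi(X)$ is a \emph{base} of $R$.
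\end{defn}

Partition $X$ into sets on which $\pi$ agrees with an element of $G$, and let $(Y_i)$ be the partition of $Y$ generated by their images. We obtain finitely many $g_{i,j}\in G$ such that the sets $g_{i,j}Y_i$ partition $X$ and the class of $y\in Y_i$ is $\{g_{i,j}y\}_j$. These sets are the \emph{levels}, and those with a given $i$ form a \emph{column}.

By subdividing the $Y_i$ we may assume that finitely many given locally constant functions are constant on levels, and that a given homeomorphism which preserves each class permutes the levels. We do this without comment for the data at hand. Choosing a subset, a permutation or an integer-valued function on one class of each column, and copying it to the other classes of that column, then produces respectively a clopen set, an element of $[[G]]$ or a continuous function. We call this working \emph{column by column}.

If $q\colon Y\to Y$ is piecewise in $G$ and $q\circ q=q$, then $q\circ\pi$ defines a tower relation containing $R$. Whenever we \emph{merge} classes below, the operation has this form. Finally, once the columns are fixed, the \emph{type} of a finite $R$-saturated set is the list of the numbers of its classes in each column.

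\begin{lemma}\label{l:select}
Let $R$ be a tower relation, $\mathcal T$ a set of types and $B$ a clopen set. Assume that every orbit meeting $B$ contains a nonempty finite $R$-saturated set with type in $\mathcal T$. Then there are a tower relation $R'\supseteq R$ and an $R'$-saturated clopen set $W$ such that $GW=GB$, $R'$ agrees with $R$ outside $W$, and every $R'$-class in $W$ has its $R$-type in $\mathcal T$.
\end{lemma}

\begin{proof}
Given $x\in B$, choose $g_1,\ldots,g_m\in G$ such that the $g_tx$ are distinct base points whose classes form a set with type in $\mathcal T$. Let $V\subseteq B$ be a clopen neighborhood of $x$ such that the sets $g_tV$ are disjoint and each lies in the base of a single column. For $y\in V$, let $E_y$ be the union of the classes of the $g_ty$. The sets $E_y$ are pairwise disjoint and all have the same type.

Cover $B$ by finitely many such neighborhoods $V_1,\ldots,V_r$, with associated sets $E^s_y$. For $s=1,\ldots,r$ in turn, select all the sets $E_y^s$, $y\in V_s$, which are disjoint from those selected at earlier steps; this is a clopen condition on $y$. Merge each selected set into one class, and let $W$ be the union of the selected sets. Clearly $W\subseteq GB$. Every $E^s_y$ is selected or meets a selected set, so $B\subseteq GW$.
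\end{proof}

\begin{lemma}\label{l:attach}
Let $R$ be a tower relation and $A,W$ disjoint $R$-saturated clopen sets with $A\subseteq GW$. There is a tower relation $R'\supseteq R$ which leaves the classes outside $A\cup W$ unchanged, and such that each $R'$-class in $A\cup W$ contains an $R$-class of $W$.
\end{lemma}

\begin{proof}
By compactness there is a map $q\colon A\cap Y\to W\cap Y$ which is piecewise in $G$. Merge the class of each $y\in A\cap Y$ into that of $q(y)$.
\end{proof}

\begin{prop}\label{p:allmeasures}
If $K\subseteq M(G)$ is compact and convex and satisfies \textup{(C1)} and \textup{(C3)}, then $K=M(G)$. In particular $G$ has comparison.
\end{prop}

\begin{proof}
By the Krein--Milman theorem it suffices to show that each ergodic $\nu\in M(G)$ lies in $K$. Almost every orbit is dense in the support of $\nu$. So if the union of the finite orbits has positive measure, then $\nu$ is uniform on one of them, and (C3) applies. Assume now that this union is null, that $\nu\notin K$, and let $f$ be as in \eqref{e:separation}. Put $b=\|f\|_\infty$.

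Fix $n$. The points whose orbit has at least $n$ elements form an open set of full measure, which contains a clopen $B$ with $\nu(B)>1-1/n$. Starting from equality, Lemmas \ref{l:select} and \ref{l:attach} give a tower relation in which every class meeting $B$ has at least $n$ elements. Its base $Y$ satisfies $\nu(Y)\le 2/n$. Column by column, choose clopen sets $V^+,V^-$ such that every class $C$ satisfies
\[|V^+\cap C|-|V^-\cap C|=\Big\lceil \frac1b\sum_Cf\Big\rceil\ .\]
This is possible since the right-hand side has absolute value at most $|C|$. For all $\lambda\in M(G)$ we then have
\[\lambda(f)\le b\big(\lambda(V^+)-\lambda(V^-)\big)\le\lambda(f)+b\lambda(Y)\ .\]
The first inequality and (C1) give $V^-\preceq_G V^+$, so $\nu(V^-)\le\nu(V^+)$. The second then gives $\nu(f)\ge-2b/n$, which is false for large $n$.
\end{proof}

\begin{prop}\label{p:positive}
Assume that $G$ has comparison, and let $f\in C(X,\Z)$ satisfy $\mu(f)>0$ for all $\mu\in M(G)$. Then every tower relation is contained in one all of whose classes $C$ satisfy $\sum_Cf\ge0$.
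\end{prop}

\begin{proof}
Enumerate $G$ as $(g_n)_{n\ge0}$. We build increasing tower relations $R_n$ with bases $Y_n$, starting from the given one. Let $F_n\in C(X,\Z)$ vanish off $Y_n$ and assign to $y\in Y_n$ the sum of $f$ over its class. Then $\mu(F_n)=\mu(f)$ for all $\mu\in M(G)$.

The set $A_n=\{x\colon F_n(x)<0<F_n(g_nx)\}$ and its image $g_nA_n$ are disjoint clopen subsets of $Y_n$. To obtain $R_{n+1}$, merge the classes of $x$ and $g_nx$ for each $x\in A_n$. Keep as base point whichever of the two has the larger value of $|F_n|$, choosing $x$ in case of a tie. With this choice the positive and negative parts $F_n^+$ and $F_n^-$ are both nonincreasing in $n$. In particular $|F_n|\le b:=\|F_0\|_\infty$, and $F_n$ has a pointwise limit $F$. No $x$ satisfies $F_{n+1}(x)<0<F_{n+1}(g_nx)$, so $F$ never takes both signs on one orbit.

Thus $F\le0$ on the invariant Borel set $I=G\{F<0\}$. If some $\mu\in M(G)$ had $\mu(I)>0$, its normalized restriction $\lambda$ to $I$ would be an invariant measure with $\lambda(f)=\lambda(F)\le0$, contrary to our assumption. Hence $\mu(F_n^-)$ decreases to $0$ for each $\mu\in M(G)$, and by Dini's theorem it does so uniformly in $\mu$.

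Let $\delta>0$ be the minimum of $\mu(f)$ on $M(G)$, and fix $n$ such that $\mu(F_n^-)<\delta/b^2$ for all $\mu\in M(G)$. The sets $A=\{F_n<0\}$ and $B=\{F_n>0\}$ satisfy
\[b\mu(A)<\delta/b\le\mu(B)\quad\text{for all }\mu\in M(G)\ .\]
Applying comparison $b$ times, and removing the image from $B$ each time, we find injections $q_1,\ldots,q_b\colon A\to B$ which are piecewise in $G$ and have disjoint images. For each $x\in A$, merge the classes of $x,q_1(x),\ldots,q_b(x)$. The sum of $f$ on the new class is at least $-b+b=0$.
\end{proof}

\section{Building a homeomorphism by splicing cycles}\label{s:splicing}
This section is devoted to the following result.

\begin{theorem}\label{t:construction}
If $G$ has comparison and compact crossings, then the closure of $[[G]]$ contains a homeomorphism $\varphi$ such that $M(\varphi)=M(G)$.
\end{theorem}

We assume until the end of the section that $G$ has these two properties.

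\begin{defn}
A \emph{cycling} is an element $\sigma\in[[G]]$ whose cycles are the classes of a tower relation $R_\sigma$. Given a cycling $\sigma$ and a partition $\mcP$, two cycles are \emph{adjacent} if some atom of $\mcP$ meets both. A union $E$ of cycles contained in one orbit is \emph{$(\sigma,\mcP)$-linked} if the adjacency graph on its cycles is connected.

The pair $(\sigma,\mcP)$ is an \emph{approximation} if every orbit is $(\sigma,\mcP)$-linked. An approximation $(\tau,\mcQ)$ \emph{extends} $(\sigma,\mcP)$ if $\mcQ$ refines $\mcP$ and $\tau^{-1}A=\sigma^{-1}A$ for all $A\in\mcP$.
\end{defn}

Equivalently, $E$ is linked if, whenever a $\mcP$-measurable set $U$ and its complement both meet $E$, they both meet one cycle in $E$. Extension is transitive, and $(\mathrm{id},\{X\})$ is an approximation.

Fix an approximation $(\sigma,\mcP)$ and put $p=|\mcP|$. Unless we say otherwise, the words \emph{atom} and \emph{linked} refer to this pair. Let $R\supseteq R_\sigma$ be a tower relation. We will use three observations.
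\begin{enumerate}
\item[(a)] If a linked subset of an orbit $O$ meets every atom that $O$ meets, then every larger $\sigma$-invariant subset of $O$ is linked.
\item[(b)] Every finite subset of an orbit $O$ lies in a finite, linked, $R$-saturated set. Indeed, add a point from each atom meeting $O$, use the connectedness of the adjacency graph of $O$ to pass to a finite linked set, then saturate and apply (a).
\item[(c)] When the levels of $R$ lie in atoms and are permuted by $\sigma$, the type of a finite $R$-saturated subset of an orbit determines whether it is linked, and how many points it has in each atom.
\end{enumerate}

\begin{lemma}\label{l:link}
Every tower relation containing $R_\sigma$ is contained in a tower relation whose classes are all linked.
\end{lemma}

\begin{proof}
We enlarge the relation so that, successively for $k=0,\ldots,p$, all classes are linked in the orbits which meet at most $k$ atoms. For $k=0$ this is vacuous. Assume it holds for $k$, and let $B$ be the clopen union of the classes which are not linked. Every orbit meeting $B$ meets at least $k+1$ atoms. By (b) and (c) we may apply Lemma \ref{l:select} to $B$ and the types of linked sets meeting at least $k+1$ atoms, obtaining a set $W$. Then apply Lemma \ref{l:attach} to $B\setminus W$ and $W$.

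Each resulting class is either an old class outside $B$, hence linked, or contains a linked set meeting at least $k+1$ atoms. In the second case, if its orbit meets at most $k+1$ atoms, it is linked by (a).
\end{proof}

An \emph{arc} of a cyclic permutation is a set of consecutive points.

\begin{lemma}\label{l:euler}
Let $C$ be a finite linked set. There are a cyclic permutation $\tau$ of $C$ and a union $C_0\subseteq C$ of at most $p$ cycles of $\sigma$ such that:
\begin{enumerate}
\item For every $x\in C$, the points $\tau x$ and $\sigma x$ lie in the same atom.
\item Every cycle of $\sigma$ in $C\setminus C_0$ is an arc of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a cyclic permutation satisfying (1) has been defined on a $\sigma$-invariant set $E\subseteq C$, and that $c\in E$ and $z\in C\setminus E$ lie in the same atom. We may insert the cycle $z,\sigma z,\ldots,\sigma^{-1}z$ immediately before $c$, and (1) still holds.

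Start with one cycle of $\sigma$. As long as $E$ misses an atom which meets $C$, there is a cycle in $C$ meeting both an atom already met by $E$ and a new one, because $C$ is linked. Insert it. After at most $p-1$ insertions we reach a set $C_0$ meeting every atom that $C$ meets. Now insert each remaining cycle immediately before a point of $C_0$. Such an insertion never breaks up a previously inserted cycle of $C\setminus C_0$.
\end{proof}

\begin{prop}\label{p:refine}
Let $\mcQ$ be a partition. There is an approximation $(\tau,\mcP')$ extending $(\sigma,\mcP)$ such that $\mcP'$ refines $\mcQ$. There is also one such that $\tau^{-1}\mcP'$ refines $\mcQ$.
\end{prop}

\begin{proof}
Let $\mcP'=\mcP\vee\mcQ$. Start from $R_\sigma$ and, for each $\mcP'$-measurable $U$ in turn, apply Lemma \ref{l:select} to $D_U$ and the types of sets meeting both $U$ and its complement. In the resulting relation, any orbit which meets such a $U$ and its complement contains a class which does the same. This remains true after applying Lemma \ref{l:link}. Lemma \ref{l:euler}, used column by column, then gives a cycling $\tau$ whose cycles are the classes, and $(\tau,\mcP')$ is an approximation extending $(\sigma,\mcP)$.

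For the second assertion, consider the involution $(\sigma,\mcP)\mapsto(\sigma^{-1},\sigma^{-1}\mcP)$. It does not change the adjacency graph, since a cycle meets $A$ exactly when it meets $\sigma^{-1}A$. It also preserves extension: if $(\tau,\mcP')$ extends $(\sigma,\mcP)$, then $\tau^{-1}\mcP'$ refines $\tau^{-1}\mcP=\sigma^{-1}\mcP$, and $\tau B=\sigma B$ for $B\in\sigma^{-1}\mcP$. So it is enough to apply the involution, then the first assertion, then the involution again.
\end{proof}

The next proposition is what excludes unwanted invariant measures. Its inequality passes to all later approximations because $u$ is $\mcQ$-measurable. The difficulty is that $u$ depends on $\tau$, while $\tau$ must link the orbits for a partition which depends on $u$.

\begin{prop}\label{p:potential}
Let $f\in C(X,\Z)$ satisfy $\mu(f)>1$ for all $\mu\in M(G)$. There are an approximation $(\tau,\mcQ)$ extending $(\sigma,\mcP)$ and a $\mcQ$-measurable function $u\colon X\to\Z$ such that $f\ge u\circ\tau-u$.
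\end{prop}

\begin{proof}
Apply Proposition \ref{p:positive} to $f-1$ and $R_\sigma$, then Lemmas \ref{l:link} and \ref{l:euler}. This replaces $(\sigma,\mcP)$ by an extension with the same partition; orbits remain linked since cycles have only been merged. So we may assume that $f-1$ has nonnegative sum on every cycle of $\sigma$. Let $m$ be the largest length of a cycle, and set
\[L=(p+2)m\|f-1\|_\infty+1,\qquad N=2pL\ .\]
From now on $\sigma$, $\mcP$ and $N$ do not change.

\smallskip
\noindent\emph{Step 1.} We claim that every finite linked set $C$ carries a cyclic permutation $\tau$ and a function $u\colon C\to\Z$ such that:
\begin{enumerate}
\item[(i)] $\tau x$ and $\sigma x$ lie in the same atom for all $x\in C$.
\item[(ii)] $f\ge u\circ\tau-u$ on $C$.
\item[(iii)] $u$ has a zero in $C$, and has one in $C\cap A$ for each atom $A$ with $|C\cap A|\ge N$.
\end{enumerate}
Take $\tau$ and $C_0$ from Lemma \ref{l:euler}. An arc $I$ of $\tau$ consists of a subset of $C_0$, some whole cycles of $\sigma$, and parts of at most two more cycles, namely those containing the endpoints of $I$. Hence $\sum_I(f-1)\ge-L$, so that $\sum_If\ge0$ whenever $|I|\ge L$. We also have $\sum_Cf\ge0$.

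For each atom $A$ with $|C\cap A|\ge N$, mark one point of $C\cap A$, keeping the marked points at cyclic distance at least $L$ from one another. This is possible because earlier choices exclude at most $(p-1)(2L-1)<N$ points. If there is no such atom, mark one arbitrary point. Set $u=0$ at the marked points, and $u(\tau x)=u(x)+f(x)$ whenever $\tau x$ is not marked. If $\tau x$ is marked, then $u(x)+f(x)$ is the sum of $f$ over $C$ or over an arc of length at least $L$, so it is nonnegative. This proves the claim.

\smallskip
\noindent\emph{Step 2.} Call $(\tau,u)$ a \emph{good pair} if $\tau$ is a cycling with $R_\tau\supseteq R_\sigma$, $u\in C(X,\Z)$, and (i)--(iii) hold on every cycle of $\tau$. Good pairs exist: apply Step 1, column by column, to the cycles of $\sigma$. Let $\mcP_u$ be the partition generated by $\mcP$ and the level sets of $u$. For $E\subseteq X$, put
\[\rho(E)=\sum_{A\in\mcP}\min(|E\cap A|,N)\ .\]
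We show by induction on $k$ that there is a good pair for which every orbit $O$ with $\rho(O)\le k$ is $(\tau,\mcP_u)$-linked. The case $k=0$ is vacuous, and the case $k=pN$ proves the proposition with $\mcQ=\mcP_u$.

Let $(\tau,u)$ be such a pair for $k$. An orbit fails to be $(\tau,\mcP_u)$-linked exactly when it meets the compact set
\[\bigcup_U\ \big(D_U\setminus G(U\mathbin{\triangle}\tau^{-1}U)\big)\ ,\]
where $U$ ranges over the $\mcP_u$-measurable sets. By the induction hypothesis, this set is contained in the open set $\{x\colon\rho(Gx)>k\}$. Choose a clopen $B$ between the two. By (b) and (c), Lemma \ref{l:select} applies to $R_\tau$, $B$ and the types of $(\sigma,\mcP)$-linked sets $C$ with $\rho(C)\ge k+1$. Let $W$ be the resulting set. Define $(\tau',u')$ on the new classes in $W$ by Step 1, column by column, and let it agree with $(\tau,u)$ elsewhere. This is a good pair.

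Let $O$ be an orbit with $\rho(O)\le k+1$. If $O$ misses $B$, then it was $(\tau,\mcP_u)$-linked and nothing has changed on it. Otherwise $O$ contains a cycle $C\subseteq W$ of $\tau'$, and necessarily $\rho(C)=\rho(O)$. Therefore
\begin{equation}\label{e:complete}
\min(|C\cap A|,N)=\min(|O\cap A|,N)\quad\text{for all }A\in\mcP\ .
\end{equation}
Let $C'\neq C$ be another cycle of $\tau'$ in $O$. By (iii), it contains a zero of $u'$, lying in some $A\in\mcP$. Since $C\cap A$ is a proper subset of $O\cap A$, \eqref{e:complete} forces $|C\cap A|\ge N$. By (iii) again, $u'$ has a zero in $C\cap A$. So $C$ and $C'$ both meet the atom $A\cap\{u'=0\}$ of $\mcP_{u'}$. Every cycle in $O$ is thus adjacent to $C$, and $O$ is $(\tau',\mcP_{u'})$-linked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:construction}]
There are countably many clopen sets and countably many elements of $C(X,\Z)$. Hence Propositions \ref{p:refine} and \ref{p:potential} yield approximations $(\sigma_n,\mcP_n)$, each extending the previous one, such that:
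\begin{itemize}
\item Every clopen set is both $\mcP_n$-measurable and $\sigma_n^{-1}\mcP_n$-measurable for all large $n$.
\item For every $f\in C(X,\Z)$ with $\mu(f)>1$ on $M(G)$, there are $n$ and a $\mcP_n$-measurable $u$ with $f\ge u\circ\sigma_n-u$.
\end{itemize}
For clopen $A$, the sequence $\sigma_n^{-1}A$ is constant as soon as $A$ is $\mcP_n$-measurable. Its limit defines an injective endomorphism of the Boolean algebra of clopen sets, which is onto by the first property. By Stone duality it has the form $A\mapsto\varphi^{-1}A$ for a homeomorphism $\varphi$, and $\sigma_n\to\varphi$. In particular $M(G)\subseteq M(\varphi)$.

Suppose that $\nu\in M(\varphi)\setminus M(G)$. Take $f$ as in \eqref{e:separation} for $K=M(G)$, and $n,u$ as in the second property. Then $u\circ\sigma_n=u\circ\varphi$, so $\nu(f)\ge\nu(u\circ\varphi)-\nu(u)=0$, a contradiction.
\end{proof}

\section{The sets of invariant measures of homeomorphisms}\label{s:criterion}
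We first record two situations in which (C2) is automatic.

\begin{lemma}\label{l:fg}
A finitely generated subgroup of $\Homeo(X)$ has compact crossings.
\end{lemma}

\begin{proof}
Take $D_U=\bigcup_s(U\setminus s^{-1}U)$, where $s$ ranges over a finite symmetric generating set.
\end{proof}

\begin{lemma}\label{l:common}
Let $K\subseteq M(G)$ be a compact set of atomless measures whose supports have a common point. Then \textup{(C1)} implies \textup{(C2)} and \textup{(C3)}.
\end{lemma}

\begin{proof}
By Dini's theorem, every finite set has clopen neighborhoods whose measure is as small as we wish, uniformly on $K$. A finite orbit would thus have a clopen neighborhood $A$ with $A\preceq_G X\setminus A$, which is impossible. So (C3) is vacuous.

If a clopen $U$ contains the common point, then $\min_{\mu\in K}\mu(U)>0$. Hence every point has a clopen neighborhood $A$ with $A\preceq_G U$, and $GU=X$. The set $X\setminus U$ then serves both as $D_U$ and as $D_{X\setminus U}$.
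\end{proof}

\begin{theorem}\label{t:main}
A set $K\subseteq P(X)$ has the form $M(\varphi)$ if and only if it is compact and convex and some $G\le\Homeo(X)$ with $K\subseteq M(G)$ satisfies \textup{(C1)--(C3)}. Given such a $G$, one can find $\varphi$ in the closure of $[[G]]$.
\end{theorem}

\begin{proof}
Sufficiency and the last assertion follow from Proposition \ref{p:allmeasures} and Theorem \ref{t:construction}. Conversely, let $K=M(\varphi)$ and $G=\langle\varphi\rangle$. Then $K$ is compact and convex, (C3) is clear, and (C2) holds by Lemma \ref{l:fg}.

Condition (C1) is known \cite{GW,DZ}; we recall a short argument. We may assume that $A$ and $B$ are disjoint. Put $f=1_B-1_A$. Since $\mu(f)>0$ on $M(\varphi)$, there is $n$ with $\sum_{j<n}f\circ\varphi^j>0$ everywhere: otherwise a limit of empirical measures would give a contradiction. For $x\in A$, let $r(x)<n$ be the least $r$ such that $\sum_{j=0}^rf(\varphi^jx)=0$. The function $r$ is locally constant and $\varphi^{r(x)}x\in B$. If $\varphi^{r(x)}x=\varphi^{r(y)}y$ with $r(x)>r(y)$, then the sum for $x$ already vanishes at $r(x)-r(y)-1$, which is impossible. So $x\mapsto\varphi^{r(x)}x$ is injective, and $A\preceq_G B$.
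\end{proof}

Let $G_K$ be the group of all homeomorphisms preserving every element of $K$. Recall that a homeomorphism is \emph{essentially minimal} if it has a unique minimal set.

\begin{cor}\label{c:essmin}
A set $K\subseteq P(X)$ is the set of invariant measures of an essentially minimal homeomorphism without periodic points if and only if:
\begin{enumerate}
\item $K$ is a compact convex set of atomless measures.
\item The supports of the elements of $K$ have a common point.
\item If $A,B$ are clopen and $\mu(A)<\mu(B)$ for all $\mu\in K$, then $gA\subseteq B$ for some $g\in G_K$.
\end{enumerate}
\end{cor}

\begin{proof}
The first two conditions are clearly necessary. For the third, extend an injection witnessing $A\setminus B\preceq_{\langle\varphi\rangle}B\setminus A$ to an involution which is the identity off its domain and image. Conversely, Lemma \ref{l:common} and Theorem \ref{t:main}, applied to $G_K$, give $\varphi$ with $M(\varphi)=K$. Each minimal set of $\varphi$ is the support of an element of $K$, so it is infinite and contains the common point.
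\end{proof}

Let us see why this contains Melleray's theorem. Assume that $K$ satisfies its conditions, and call two clopen sets equivalent if all elements of $K$ agree on them. If $A$ and $C$ are equivalent, full support and the Glasner--Weiss condition show that every clopen subset of $A$ is equivalent to a clopen subset of $C$. A back-and-forth argument, applied to $A,C$ and to their complements, then gives $g\in G_K$ with $gA=C$; this is \cite[Proposition 2.7]{IM}. So Corollary \ref{c:essmin} applies. The resulting homeomorphism is minimal, because all its invariant measures have full support.

\section{Amenable groups and full shifts}
We use two results from the literature.

\begin{theorem}[Glasner--Liu {\cite[Theorem A(i)]{GL}}]\label{t:GL}
Let a countably infinite amenable group $\Gamma$ act continuously on a nonempty compact Hausdorff zero-dimensional space. If $A,B$ are clopen and $\mu(A)<\mu(B)$ for every invariant probability measure $\mu$, then $A\preceq_\Gamma B$.
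\end{theorem}

\begin{theorem}[Moore \cite{Moore}]\label{t:Moore}
Every nonamenable group $\Gamma$ has a subset $E_0$ such that no finitely additive probability measure on $\Gamma$ gives the same mass to all left translates of $E_0$.
\end{theorem}

The shift on $\{0,1\}^\Gamma$ is defined by $(\gamma x)(h)=x(\gamma^{-1}h)$. If $x$ is the indicator function of $E_0^{-1}$, then $\gamma\mapsto\gamma x$ pulls back the cylinder $\{y\colon y(h)=1\}$ to $hE_0$. Since a finitely additive probability measure on an algebra of subsets of $\Gamma$ extends to all subsets, the orbit closure of $x$ carries no invariant measure.

\begin{theorem}\label{t:groups}
Let $\Gamma$ be a countably infinite group. If $\Gamma$ is finitely generated and amenable, then for every action of $\Gamma$ on a Cantor space there is a homeomorphism $\varphi$ with $M(\varphi)=M(\Gamma)$. Conversely, if there is such a $\varphi$ for the shift on $\{0,1\}^\Gamma$, then $\Gamma$ is finitely generated and amenable.
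\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{t:GL}, Lemma \ref{l:fg} and Theorem \ref{t:construction}. For the second, let $\varphi$ have the same invariant measures as the shift.

Suppose that $\Gamma$ is not finitely generated. Write it as an increasing union of finitely generated subgroups $\Gamma_n$; they all have infinite index. Let $\mu_n$ be the law of the configuration obtained by tossing independent fair coins, one for each left coset of $\Gamma_n$. This measure is ergodic for $\Gamma$, hence extreme in $M(\Gamma)=M(\varphi)$, hence ergodic for $\varphi$. Put $U=\{x\colon x(e)=1\}$. Since $\varphi$ preserves the Dirac masses at the two constant configurations, neither lies in the clopen set $U\mathbin{\triangle}\varphi^{-1}U$. For large $n$ this set therefore contains no configuration which is constant on $\Gamma_n$, and so it is $\mu_n$-null. As $\mu_n(U)=1/2$, this contradicts ergodicity.

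To prove amenability, let $\mathcal I$ be the family of nonempty closed sets invariant under both $\Gamma$ and $\varphi$. It contains the supports of all elements of $M(\Gamma)$, and it is stable under Hausdorff limits and nonempty intersections. Each of its members carries a $\varphi$-invariant measure, hence a $\Gamma$-invariant one.

We claim that if $w$ differs from a constant configuration $a$ only on a finite set $S$, then some member of $\mathcal I$ contains $w$ and is contained in the closure of $\Gamma w\cup\{a\}$. Let $H_k$ be finite symmetric sets increasing to $\Gamma$, let $(\xi_\gamma)_{\gamma\in\Gamma}$ be independent and uniform in $[0,1]$, and put
\[\Pi_k=\{\gamma\colon \xi_\gamma>\xi_{\gamma h}\text{ for all }h\in H_k\setminus\{e\}\}\ .\]
We may take $S$ to be exactly the set where $w$ differs from $a$. The law $\lambda_k$ of the configuration which differs from $a$ exactly on $\Pi_kS$ is shift-invariant. Given a finite $F\subseteq\Gamma$, for large $k$ the set $\Pi_k$ has at most one point in $FS^{-1}\cup\{e\}$, and it contains $e$ with positive probability. Thus every point of the support of $\lambda_k$ agrees on $F$ with an element of $\Gamma w\cup\{a\}$, and some point of it agrees on $F$ with $w$. Any Hausdorff limit point of these supports proves the claim.

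Now suppose that $\Gamma$ is not amenable. By Theorem \ref{t:Moore} there is a nonempty subshift $Z$ with no invariant measure. It contains no constant configuration, so by compactness there is a finite $E\ni e$ such that every element of $Z$ is nonconstant on every translate $hE$. For $z\in Z$, $J\subseteq\Gamma$ and $a\in\{0,1\}$, let $z^a_J$ be obtained by overwriting $z$ with $a$ on $JE$. It depends continuously on $(z,J)$, so the set $Z_a$ of all these configurations is a subshift, and it contains the constant $a$. An element of $Z_1$ takes the value $1$ somewhere on each $hE$, so it can equal $z^0_J$ only if $J=\emptyset$. Hence $Z_0\cap Z_1=Z$.

Fix $z\in Z$, and let $J_n$ be cofinite sets decreasing to $\emptyset$. By the claim, each $z^a_{J_n}$ lies in a member of $\mathcal I$ contained in $Z_a$. Since $z^a_{J_n}\to z$, passing to a limit point gives $I_a\in\mathcal I$ with $z\in I_a\subseteq Z_a$. Then $I_0\cap I_1$ is a member of $\mathcal I$ contained in $Z$, so $Z$ carries an invariant measure, a contradiction.
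\end{proof}

In particular (C2) cannot be omitted from Theorem \ref{t:main}. Indeed, the shift of $\bigoplus_\N\Z/2\Z$ satisfies (C3), and (C1) by \cite{DZ}, but its invariant measures are not those of a homeomorphism.

\section{There is no Borel criterion}
We equip the space of compact subsets of $P(X)$ with the Vietoris topology. An analytic set is \emph{complete analytic} if every analytic set is its preimage under some Borel map; such a set is not Borel. We refer to \cite{Kechris} for background.

\begin{theorem}\label{t:analytic}
There is a Borel map $L\mapsto K_L$, from linear orders on $\N$ to compact subsets of $P(X)$, such that:
\begin{enumerate}
\item Each $K_L$ is a triangle of atomless measures, satisfies the Glasner--Weiss condition and contains a measure of full support.
\item $K_L$ has the form $M(\varphi)$ if and only if $L$ is not a well-order.
\end{enumerate}
Consequently $\{M(\varphi)\colon\varphi\in\Homeo(X)\}$ is complete analytic.
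\end{theorem}

The idea is to encode $L$ in the intersection of the supports of two measures. Let $S=\{0,1,2\}^\N$ and $Y=\{0,1\}^\N\subset S$, with uniform Bernoulli measures $\mu$ and $\nu$ respectively. We write $[w]$ for the cylinder of $S$ defined by a word $w$, and call $w$ and $[w]$ \emph{binary} if the letter $2$ does not occur in $w$. We begin with a standard extension lemma.

\begin{lemma}\label{l:extend}
Let $F\subset S$ be closed and $\mu$-null, and let $A,B$ be clopen.
\begin{enumerate}
\item If $E$ is relatively clopen in $B\cap F$, $r\in\Z[1/3]$ and $0<r<\mu(B)$, then there is a clopen $B'\subseteq B$ with $\mu(B')=r$ and $B'\cap F=E$.
\item If $\mu(A)=\mu(B)$, then every homeomorphism $h\colon A\cap F\to B\cap F$ extends to a $\mu$-preserving homeomorphism from $A$ onto $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), divide $B$ into cylinders of a length $n$ so large that $3^nr$ is an integer, no cylinder meets both $E$ and $F\setminus E$, and those meeting $F$ have total measure less than $\min(r,\mu(B)-r)$. Take the cylinders meeting $E$ and a suitable number of those missing $F$.

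For (2), consider the pairs of clopen sets $A'\subseteq A$, $B'\subseteq B$ with $\mu(A')=\mu(B')$ and $h(A'\cap F)=B'\cap F$. By (1), any splitting of one member of such a pair into two clopen sets can be matched by a splitting of the other. A back-and-forth argument concludes the proof.
\end{proof}

Given nonempty closed sets $Z_0,Z_1\subseteq Y$, put
\[F=Y\cup\bigcup_w w2Z_{w_0}\ ,\]
where $w$ ranges over the nonempty binary words and $w_0$ is the first letter of $w$. This set is closed and $\mu$-null. Each \emph{piece} $w2Z_{w_0}=F\cap[w2]$ is relatively clopen in it.

\begin{lemma}\label{l:positivecase}
If $Z_0$ and $Z_1$ are homeomorphic, then some $\psi\in\Homeo(S)$ satisfies $\psi F=F$ and has the segment $[\mu,\nu]$ as its set of invariant measures.
\end{lemma}

\begin{proof}
Let $G$ be the group of homeomorphisms preserving $\mu$, $\nu$ and $F$. It is closed and equal to $[[G]]$. By Lemma \ref{l:common} and Theorem \ref{t:main}, it suffices to check (C1) for $K=[\mu,\nu]$. So let $\mu(A)<\mu(B)$ and $\nu(A)<\nu(B)$. We may assume that $A$ and $B$ are disjoint, and are unions of cylinders of length $n\ge1$. Fewer of these cylinders are binary in $A$ than in $B$.

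For binary words $v,v'$ of length $n$, there is a homeomorphism $[v]\to[v']$ respecting $\mu$, $\nu$ and $F$. Indeed, send $vy$ to $v'y$ for $y\in Y$, and use Lemma \ref{l:extend} to send $[vw2]$ onto $[v'w2]$ for each binary word $w$. This bijection is continuous because it maps $[vw]$ onto $[v'w]$ for each binary $w$. Use such maps to send the binary cylinders of $A$ to distinct binary cylinders of $B$.

Let $A'$ and $B'$ be what remains of $A$ and $B$. Then $\mu(A')<\mu(B')$, $A'$ misses $Y$, and $A'\cap F$ is relatively clopen in a finite union of pieces. The set $B'$ contains a binary cylinder, hence infinitely many pieces. So $A'\cap F$ is homeomorphic to a relatively clopen subset of $B'\cap F$ which misses $Y$. Lemma \ref{l:extend} now gives a homeomorphism, respecting $\mu$ and $F$, from $A'$ onto a clopen subset of $B'\setminus Y$. Altogether we have embedded $A$ into $B$, and this embedding extends to an involution in $G$.
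\end{proof}

We now glue two copies of $S$ along $F$. Let $d$ be the usual ultrametric on $S$, let $\Delta=\{0\}\cup\{\pm2^{-n}\colon n\ge0\}$, and define $\iota_\pm\colon S\to S\times\Delta$ by $\iota_\pm(x)=(x,\pm d(x,F))$. Then $X_F=\iota_+(S)\cup\iota_-(S)$ is a Cantor space, and we identify $F$ with $\iota_+(S)\cap\iota_-(S)$. Let $K_F$ be the convex hull of $\nu$ and the two measures $\mu_\pm=(\iota_\pm)_*\mu$. These three measures are atomless and mutually singular, and $(\mu_++\mu_-)/2$ has full support.

\begin{lemma}\label{l:triangle}
The triangle $K_F$ satisfies the Glasner--Weiss condition. If $Z_0$ and $Z_1$ are homeomorphic, then $K_F=M(\varphi)$ for some $\varphi\in\Homeo(X_F)$. If $Z_0$ does not embed in a topological sum of copies of $Z_1$, then there is no such $\varphi$.
\end{lemma}

\begin{proof}
Let $A,B\subseteq X_F$ be clopen, with $A$ of smaller measure than $B$ for every element of $K_F$. Put $A_\pm=\iota_\pm^{-1}A$ and $B_\pm=\iota_\pm^{-1}B$, and write these four sets as unions of cylinders of length $n$. Both $A_+$ and $A_-$ contain $a=2^n\nu(A)$ binary cylinders of that length, while $B_+$ and $B_-$ contain the same ones, more than $a$ in number. Let $V$ be a union of $a$ of the latter. By Lemma \ref{l:extend} there are clopen $C_\pm$ with $V\subseteq C_\pm\subseteq B_\pm$, $C_\pm\cap F=V\cap F$ and $\mu(C_\pm)=\mu(A_\pm)$. Then $\iota_+(C_+)\cup\iota_-(C_-)$ is a clopen subset of $B$ with the same three measures as $A$.

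If $Z_0$ and $Z_1$ are homeomorphic, let $\varphi$ act on both copies of $S$ as the map $\psi$ of Lemma \ref{l:positivecase}. It preserves every element of $K_F$. Restricting a $\varphi$-invariant measure to the invariant set $\iota_+(S)$ and to its complement shows that $M(\varphi)=K_F$.

Finally, suppose that $M(\varphi)=K_F$. Then $\varphi$ preserves $Y$, which is the support of $\nu$, and $F$, which is the intersection of the supports of $\mu_+$ and $\mu_-$. Being extreme in $K_F$, $\nu$ is ergodic, so $\varphi$ sends some point of $Y\cap[0]$ into $Y\cap[1]$. Every neighborhood of that point contains a piece $w2Z_0$. By continuity, $\varphi$ embeds one of these pieces into $(F\setminus Y)\cap[1]$, which is a topological sum of copies of $Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:analytic}]
We use the classical exponentiation of linear orders. For a countable linear order $L$, let $\omega^L$ be the set of finitely supported maps $L\to\N$, two of them being compared at the largest point where they differ. Let $Z(L)$ be the compact space of initial segments of $\omega^L$. Using fixed enumerations, we view $Z_0=Z(L+1)$ and $Z_1=Z(L)$ as closed subsets of $Y$, and we form $F$, $X_F$ and $K_F$ as above.

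If $L$ is a well-order of type $\alpha$, then $Z_0$ and $Z_1$ are the ordinal spaces $\omega^{\alpha+1}+1$ and $\omega^\alpha+1$. The Cantor--Bendixson derivative of order $\alpha+1$ is nonempty for $Z_0$, and is empty for any sum of copies of $Z_1$. So $Z_0$ does not embed in such a sum.

Otherwise $L=\alpha+L'$, where $\alpha$ is an ordinal and $L'$ is nonempty with no least element. The order $\omega^{L'}$ is countable, with a least element and no greatest one. It is also dense: if $s<t$ are compared at $l$, adding $1$ to $s$ at a point below $l$ gives an element between them. The same holds for $\omega^{L'+1}$, so these two orders are isomorphic. Hence
\[\omega^L\cong\omega^\alpha\cdot\omega^{L'}\cong\omega^\alpha\cdot\omega^{L'+1}\cong\omega^{L+1}\ ,\]
and $Z_0$ and $Z_1$ are homeomorphic. By Lemma \ref{l:triangle}, $K_F$ has properties (1) and (2).

Whether a given cylinder meets $Z_0$ or $Z_1$ depends on finitely many comparisons in $L$. Thus $F$, $X_F$ and $K_F$ are Borel functions of $L$. Identify $X$ and $S\times\Delta$ with $\{0,1\}^\N$. The splitting nodes of the tree of the perfect set $X_F$ define a homeomorphism $X_F\to X$, in a Borel way. We let $K_L$ be the image of $K_F$ under it.

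The linear orders on $\N$ which are not well-orders form a complete analytic set \cite[Section 27.C]{Kechris}. The map $\varphi\mapsto M(\varphi)$ is upper semicontinuous, hence Borel, so its range is analytic. This proves the last assertion.
\end{proof}

\end{document}
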